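\documentclass{amsart}
\usepackage[left=3.3cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MMR}{\mathcal{R}}
\newcommand{\IS}{\mathcal{IS}}
\newcommand{\QIS}{\mathcal{QIS}}
\newcommand{\HB}{\mathscr{B}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\HT}{\textup{HT}}
\newcommand{\cv}{\textup{cv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Expo}{\operatorname{\mathbb{E}xp}}
\newcommand{\diam}{\operatorname{diam}}
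\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Full dimension of irrationally indifferent attractors]{Full dimension of irrationally indifferent attractors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cheraghi, DeZotti and Yang: the post-critical set of a neutral quadratic polynomial, or of a map in the Inou--Shishikura class, has Hausdorff dimension two whenever the rotation number is of high type and is not a Herman number. The argument examines one renormalisation at a time, and needs no partition of the phase space. It also shows that every non-empty relatively open part of the post-critical set has dimension two.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
Let $\alpha$ be an irrational number, and let
\[P_\alpha(z)=e^{2\pi i\alpha}z+z^2.\]
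The closure $\Lambda(P_\alpha)$ of the orbit of the critical value of $P_\alpha$ is known as the \textit{post-critical set}. Its size is sensitive to the arithmetic of $\alpha$. For $\alpha$ of bounded type, McMullen \cite{McM98} proved that the Julia set, and with it $\Lambda(P_\alpha)$, has Hausdorff dimension less than two.

For $\alpha$ in the class $\HT_N$ of \textit{high type} numbers (see Section~\ref{S:arithmetic}), the critical orbit is controlled by the near-parabolic renormalisation of Inou and Shishikura \cite{IS06}. In this regime Cheraghi \cite{Che17} showed that $\Lambda(P_\alpha)$ is a Jordan curve for Herman numbers, a one-sided hairy Jordan curve for the remaining Brjuno numbers, and a Cantor bouquet otherwise. See also the work of Shishikura and Yang \cite{SY}. The set $\Lambda(P_\alpha)$ has zero area. This is due to Cheraghi \cite{Che13,Che19} for high type numbers, and has recently been extended to all $\alpha$ by Lim \cite{Lim26}. Nevertheless, Cheraghi, DeZotti and Yang found that the dimension is maximal as soon as hairs appear.

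\begin{thm}[\cite{CDY}]\label{T:quadratic}
If $\alpha\in\HT_N$ is not a Herman number, then $\dim_H\Lambda(P_\alpha)=2$.
\end{thm}

\begin{cor}[\cite{CDY}]\label{C:quadratic}
For the same values of $\alpha$, the Julia set $J(P_\alpha)$ satisfies $\dim_H J(P_\alpha)=2$.
\end{cor}

For generic $\alpha$, the equality in the corollary goes back to Shishikura \cite{Sh98}.

The purpose of this paper is to give a short proof of the main theorem of \cite{CDY}, Theorem~6.3 there, which extends Theorem~\ref{T:quadratic} to the whole Inou--Shishikura class. We obtain it, with the same $N$ and in a local form, as Theorem~\ref{T:main}. For two special families of rotation numbers, \cite{CDY} contains a separate upper bound on the dimension of the hairs without their end points, which combines with the main theorem to give Karpi\'nska's paradox. We do not revisit that upper bound.

We share two inputs with \cite{CDY}: the renormalisation scheme, and the topological description of the post-critical set. The guiding idea also comes from that paper, and from McMullen's work on the exponential family \cite{McM87}. When a box is carried to the next level of renormalisation, either almost all of it is retained, or a definite part of it is retained and is strongly expanded. In \cite{CDY} this is implemented using the estimates on Fatou coordinates from \cite{Che13,Che19}, partitions cut out by the arcs through the critical values, packings by pieces of several shapes, and a count of the densities along the tower. We replace all of these by the following three observations.

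\begin{itemize}
\item[(i)] It is enough to place one distorted copy of a larger square inside each box (Proposition~\ref{P:criterion}). Which of the two alternatives is used then depends only on the size of the rotation number at that level.
\item[(ii)] Wherever the lift of the map is close to a translation, the inverse Fatou coordinate is close to an affine map (Lemma~\ref{L:square}). This single fact provides the square in both alternatives.
\item[(iii)] By the Koebe $1/4$-theorem, the change of coordinates contracts the Euclidean metric on a fundamental strip (Lemma~\ref{L:contraction}). This brings the sets of large dimension arbitrarily close to the critical value, and so away from the Siegel disk.
\end{itemize}
No statement proved in \cite{CDY} is used below.

\subsection*{Frequently used notations}
\begin{itemize}
\item $B_r(a)$ is the open disk of radius $r$ about $a$, and $\BH_y=\{w\in\C:\im w>y\}$.
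\item $\cv=-4/27$, and $\Expo(w)=\cv\cdot e^{2\pi i w}$.
\item $\Sigma=\{\zeta\in\C:1/2<\re\zeta\leq 3/2\}$, and $\overline{\Sigma}$ is its closure.
\item Squares are closed and have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$. A \textbf{box} is a square $Q$ with $2\leq\ell(Q)\leq4$.
\end{itemize}

\section{High type, Brjuno and Herman numbers}\label{S:arithmetic}
For an integer $N\geq 3$, the set $\HT_N$ consists of the numbers
\[\alpha=\varepsilon_0/(a_0+\varepsilon_1/(a_1+\varepsilon_2/(a_2+\cdots))),\qquad a_n\in\Z,\quad a_n\geq N,\quad \varepsilon_n=\pm1.\]
Such a number satisfies $1/|\alpha|\geq N-1/2$. Moreover, $-\alpha\in\HT_N$, and $-1/\alpha$ is congruent modulo $\Z$ to an element of $\HT_N$.

Put $\alpha_0=\dist(\alpha,\Z)$ and $\alpha_{n+1}=\dist(1/\alpha_n,\Z)$. The set $\HB$ of \textbf{Brjuno numbers} is defined by the condition
\[\MB(\alpha)=\textstyle\sum_{n\geq0}\alpha_0\cdots\alpha_{n-1}\log(1/\alpha_n)<\infty.\]
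Thus $\alpha\in\HB$ if and only if $-1/\alpha\in\HB$. Let $H_r(y)=e^y$ for $y\leq\log(1/r)$, and $H_r(y)=(y+1-\log(1/r))/r$ otherwise. The set $\HH\subset\HB$ of \textbf{Herman numbers} consists of those $\alpha$ such that for each $n\geq0$ there is $m>n$ with $H_{\alpha_{m-1}}\circ\dots\circ H_{\alpha_n}(0)\geq\MB(\alpha_m)$. This last condition enters our argument only through Theorem~\ref{T:topology}.

\section{A criterion for large Hausdorff dimension}\label{S:criterion}
The following statement plays the role of McMullen's criterion \cite{McM87}. Like that criterion, it is an application of the mass distribution principle.

\begin{prop}\label{P:criterion}
Let $s\in(0,2)$ and $\delta\in(0,1)$. Let $\MA$ be a collection of pairs $(A,Q)$, where $Q$ is a box and $A\subset\C$ is a closed set meeting $Q$. Assume that for each $(A,Q)\in\MA$ there are a closed set $A'$, a square $S$ with $\ell(S)\geq4$, and a continuous map $g:S\to Q$ such that
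\begin{itemize}
\item[(a)] $g(A'\cap S)\subset A$, and $(A',Q')\in\MA$ for every box $Q'\subset S$;
\item[(b)] $\dist(g(S),\partial Q)\geq\delta$;
\item[(c)] there is $\kappa\geq\delta$ with $\kappa^s\lfloor\ell(S)/2\rfloor^{2-s}\geq1$ and
\[\frac{|g(\zeta)-g(\zeta')|}{\ell(Q)}\geq\kappa\,\frac{|\zeta-\zeta'|}{\ell(S)},\qquad\forall\zeta,\zeta'\in S.\]
\end{itemize}
Then $\dim_H(A\cap Q)\geq s$ for all $(A,Q)\in\MA$.
\end{prop}

\begin{proof}
For each pair fix $A'$, $S$, $g$ and $\kappa$, put $m=\lfloor\ell(S)/2\rfloor\geq2$, and cut $S$ into $m^2$ equal boxes $Q_i$. Let $\mu_0^{A,Q}$ be the Dirac mass at a point of $g(A'\cap S)$, and define, for all pairs at once,
\[\mu_{n+1}^{A,Q}=g_*\Big(m^{-2}\textstyle\sum_i\mu_n^{A',Q_i}\Big).\]
Each $\mu_n^{A,Q}$ is a probability measure supported in $g(A'\cap S)\subset A\cap Q$. With $C=(1+8/\delta)^2/\delta^2$, we claim that for all pairs and all Borel sets $E$,
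\begin{equation}\label{E:mass}
\mu_n^{A,Q}(E)\leq Cd^s+4^{-n},\qquad\text{where } d=\diam(E)/\ell(Q).
\end{equation}
This is clear if $n=0$ or $d\geq1$. Assume that it holds for some $n$, and let $d<1$. By (c), $\diam g^{-1}(E)\leq t\,\ell(Q_i)$, where $t=md/\kappa$.

If $t<\delta/4$, then by (b) for the pairs $(A',Q_i)$, the set $g^{-1}(E)$ meets the support of at most one of the measures $\mu_n^{A',Q_i}$. Since $\kappa^sm^{2-s}\geq1$, we get
\[\mu_{n+1}^{A,Q}(E)\leq m^{-2}(Ct^s+4^{-n})\leq Cd^s+4^{-n-1}.\]
If $t\geq\delta/4$, then $g^{-1}(E)$ meets at most $(t+2)^2\leq(1+8/\delta)^2t^2$ of the boxes $Q_i$, and so
\[\mu_{n+1}^{A,Q}(E)\leq(1+8/\delta)^2d^2/\kappa^2\leq Cd^s.\]
This proves \eqref{E:mass}. Any weak limit point $\mu$ of $(\mu_n^{A,Q})_{n\geq0}$ is a probability measure on the compact set $A\cap Q$, with $\mu(B_r(a))\leq Cr^s$ for all $a$ and $r$. Hence $\dim_H(A\cap Q)\geq s$.
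\end{proof}

\section{Near-parabolic renormalisation}\label{S:renormalisation}
In Sections~\ref{SS:class} and \ref{SS:topology} we state the results which we take from the literature. In Section~\ref{SS:lifting} we relate the attractor of a map to the attractor of its renormalisation.

\subsection{The class of maps and the operator}\label{SS:class}
Let $P(z)=z(1+z)^2$, and let $U$ be the image under $z\mapsto-4z/(1+z)^2$ of the region
\[\{x+iy:((x+0.18)/1.24)^2+(y/1.04)^2>1\}\cup\{\infty\}.\]
For $\alpha\in\R$, the Inou--Shishikura class $\IS_\alpha$ consists of the maps $z\mapsto P\circ\varphi^{-1}(e^{2\pi i\alpha}z)$, where $\varphi:U\to\C$ is univalent, $\varphi(0)=0$ and $\varphi'(0)=1$. Adding to $\IS_\alpha$ the polynomial $e^{2\pi i\alpha}z+\frac{27}{16}e^{4\pi i\alpha}z^2$, which is linearly conjugate to $P_\alpha$, gives the class $\QIS_\alpha$. Each $f\in\QIS_\alpha$ fixes $0$ with multiplier $e^{2\pi i\alpha}$, and its only critical value is $\cv$. By the Koebe theorem, all these maps are defined and uniformly bounded on a common disk about $0$. By the area theorem (see \cite[Main Theorem 1]{IS06} or \cite[Section 2.2]{Che19}),
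\begin{equation}\label{E:second-derivative}
|f''(0)|\geq2.
\end{equation}

\begin{thm}[\cite{IS06}]\label{T:IS}
There are $r_1>0$ and an integer $\mathbf{k}\geq1$, with $1/r_1-\mathbf{k}\geq2$, such that the following hold for all $\alpha\in(0,r_1]$ and $f\in\QIS_\alpha$.
\begin{itemize}
\item[(a)] There is a univalent map $\Psi_f$ from $\Pi_f=\{0<\re\zeta<1/\alpha-\mathbf{k}\}$ into $\Dom(f)\setminus\{0\}$ such that $\Psi_f(1)=\cv$, $\Psi_f(\zeta)\to0$ as $\im\zeta\to+\infty$, and
\[\Psi_f(\zeta+1)=f(\Psi_f(\zeta))\qquad\text{whenever }\zeta,\zeta+1\in\Pi_f.\]
\item[(b)] There are a map $\MMR f\in\IS_{-1/\alpha}$, an integer $k_f\geq1$ and a set $Z_f\subset\Pi_f\cap\{\re\zeta>1/2\}$ with the following property. For each non-zero $z\in\Dom(\MMR f)$ there are $\xi\in Z_f$ and $\xi'\in\overline{\Sigma}$ such that
\[\Expo(\xi)=z,\qquad f^{\circ k_f}(\Psi_f(\xi))=\Psi_f(\xi'),\qquad\Expo(\xi')=\MMR f(z).\]
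\item[(c)] The set $\Omega_f=\Psi_f(\Pi_f)\cup\bigcup_{j=0}^{k_f}f^{\circ j}(\Psi_f(Z_f))$ is compactly contained in $\Dom(f)$.
\end{itemize}
\end{thm}

Here $\Psi_f$ is the inverse of the perturbed Fatou coordinate, and $\Psi_f(Z_f)$ is the sector usually denoted by $S_f$. Part (b) is the definition of the \textit{near-parabolic renormalisation} $\MMR f$, together with the invariance of the class. We have followed the presentation in \cite[Section 1]{AC18}. The uniform constant $\mathbf{k}$ is from \cite[Proposition 12]{BC12} and \cite{Che19}.

\subsection{Topology of the attractor}\label{SS:topology}
Let $f\in\QIS_\alpha$, and let $\Lambda(f)$ be the closure of the orbit of $\cv$. If $\alpha\notin\HB$, we put $\Delta(f)=\emptyset$. If $\alpha\in\HB$, then $\Delta(f)$ denotes the Siegel disk of $f$ at $0$. Equivalently, $\Delta(f)$ is the component containing $0$ of the open set $W(f)$ of points near which all iterates of $f$ are defined and uniformly bounded.

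\begin{thm}[{\cite[Theorem A]{Che17}}]\label{T:topology}
There is an integer $N\geq1/r_1+1/2$ such that for all $\alpha\in\HT_N$ and $f\in\QIS_\alpha$, the set $\Lambda(f)\subset\Dom(f)$ is
\begin{itemize}
\item[(i)] a Jordan curve, if $\alpha\in\HH$;
\item[(ii)] a one-sided hairy Jordan curve, if $\alpha\in\HB\setminus\HH$;
\item[(iii)] a Cantor bouquet at $0$, if $\alpha\notin\HB$.
\end{itemize}
In the first two cases the Jordan curve is the boundary of $\Delta(f)$.
\end{thm}

Fix any such $N$. These are the conditions on $N$ in \cite{CDY}, and we add no others. They force $N\geq4$, so that $|\alpha|\leq2/7$ on $\HT_N$. Let $\MF$ be the union of the classes $\QIS_\alpha$ over $\alpha\in\HT_N$, and let $\MF^+$ be the part with $\alpha>0$. Then $\MMR$ maps $\MF^+$ into $\MF$, and conjugation by $z\mapsto\overline{z}$ exchanges $\MF^+$ and $\MF\setminus\MF^+$.

The set in (ii) is a compact set made of a Jordan curve and arcs attached to its outer side, and the set in (iii) is a compact union of arcs issuing from $0$. We only need two consequences of this.
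\begin{itemize}
\item[(T1)] For $f\in\MF$, the forward invariant set $K(f)=\Lambda(f)\cup\Delta(f)$ is compact and connected, and contains $0$ and $\cv$.
\item[(T2)] If $\alpha\notin\HH$, then $\cv\notin\overline{\Delta(f)}$. Indeed, otherwise $\Lambda(f)\subset\overline{\Delta(f)}$, by invariance.
\end{itemize}

\subsection{Lifting the attractor}\label{SS:lifting}
The correspondence between the orbits of $f$ and of $\MMR f$ is well known; see \cite{BC12,Che19}. We prove the form which is needed here.

\begin{lemma}\label{L:lifting}
If $f\in\MF^+$, $\zeta\in\Sigma$ and $\Expo(\zeta)\in K(\MMR f)$, then $\Psi_f(\zeta)\in K(f)$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_f$, $f_1=\MMR f$ and $\Sigma'=\{1/2<\re\zeta<2\}$. Let $\MO_f(z)$ be the closure of $\{f^{\circ n}(z):n\geq1\}$.

Let $\zeta\in\overline{\Sigma}$, with $z=\Expo(\zeta)\in K(f_1)$. The point $\xi$ in Theorem~\ref{T:IS}(b) equals $\zeta+j$ for an integer $j$, and $j\geq0$ because $\re\xi>1/2$. Thus $f^{\circ(j+k_f)}(\Psi(\zeta))=\Psi(\xi')$. By induction, the orbit of $\Psi(\zeta)$ stays in $\Omega_f$, and for each $n\geq1$ it visits a point $\Psi(\zeta_n)$ with $\zeta_n\in\overline{\Sigma}$ and $\Expo(\zeta_n)=f_1^{\circ n}(z)$. Any point of $\Sigma'$ which projects to $f_1^{\circ n}(z)$ is $\zeta_n$ or $\zeta_n+1$, so its image under $\Psi$ is on that orbit. As $\Sigma'$ is open, we may pass to closures:
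\begin{equation}\label{E:orbits}
\zeta'\in\Sigma'\ \text{ and }\ \Expo(\zeta')\in\MO_{f_1}(z)\quad\Longrightarrow\quad\Psi(\zeta')\in\MO_f(\Psi(\zeta)).
\end{equation}
Taking $\zeta=1$, and recalling that $\Psi(1)=\cv$, we obtain the lemma for the points above $\Lambda(f_1)$.

Now let $\alpha\in\HB$, and consider the open set $D=\Sigma'\cap\Expo^{-1}(\Delta(f_1))$. Each point of $D$ lies in $D\cap\Sigma$ or in $(D\cap\Sigma)+1$, so all orbits starting in $\Psi(D)$ stay in $\Omega_f$. Hence $\Psi(D)\subset W(f)$, and the property ``$\Psi(\zeta)\in\Delta(f)$'' is locally constant on $D$.

If $\zeta$ and $\zeta+1$ are both in $D$, the property clearly passes from $\zeta$ to $\zeta+1$. Conversely, if $f(\Psi(\zeta))\in\Delta(f)$, then $\MO_f(\Psi(\zeta))\subset\Delta(f)$. Since points of $\Delta(f_1)$ are recurrent, \eqref{E:orbits} with $\zeta'=\zeta$ then gives $\Psi(\zeta)\in\Delta(f)$. The property therefore descends to a locally constant one on the connected set $\Delta(f_1)\setminus\{0\}$. It holds near $0$, by Theorem~\ref{T:IS}(a), and so it holds everywhere.
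\end{proof}

\section{The change of coordinates}\label{S:coordinates}
In this section we pass to the logarithmic coordinate, and construct the maps $g$ required in Section~\ref{S:criterion}. No constant depends on the map $f$.

\subsection{Main objects in the logarithmic coordinate}\label{SS:objects}
For $f\in\MF$, let
\[X(f)=\Expo^{-1}(K(f)).\]
This closed set is invariant under integer translations. By (T1) it meets every horizontal line in $\BH_0$, and hence \emph{it meets every box in $\BH_0$}. Conjugating $f$ by $z\mapsto\overline{z}$ replaces $X(f)$ by its image under the reflection $w\mapsto2-\overline{w}$.

For the rest of this section, $f\in\MF^+$. The functions
\[V(z)=\alpha+\frac{1}{2\pi i}\log\frac{f(z)}{e^{2\pi i\alpha}z},\qquad V(0)=\alpha,\]
are holomorphic and uniformly bounded on a common disk about $0$, and $|V'(0)|\geq1/(2\pi)$ by \eqref{E:second-derivative}. They are therefore uniformly bi-Lipschitz on a smaller common disk. In terms of $v=V\circ\Expo$, there are $h_0>0$ and $M\geq1$ such that for all $w,w'\in\BH_{h_0}$,
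\begin{equation}\label{E:bi-Lipschitz}
M^{-1}|\Expo(w)-\Expo(w')|\leq|v(w)-v(w')|\leq M|\Expo(w)-\Expo(w')|.
\end{equation}
In particular,
\begin{equation}\label{E:limit}
v(w)\to\alpha\quad\text{and}\quad v'(w)\to0\qquad\text{as }\im w\to+\infty,\text{ uniformly in }f.
\end{equation}
Since $\alpha\leq2/7<1-1/\sqrt2$, we may enlarge $h_0$ so that $|v|<1-1/\sqrt2$ on $\BH_{h_0}$. The map
\[F(w)=w+v(w)\]
satisfies $\Expo\circ F=f\circ\Expo$, and so it sends $X(f)\cap\BH_{h_0}$ into $X(f)$.

On the strip $\Pi=\{0<\re\zeta<2\}\subset\Pi_f$, define the univalent map $\chi$ by
\[\Expo\circ\chi=\Psi_f,\qquad\chi(1)=1.\]
Lemma~\ref{L:lifting} now reads
\begin{equation}\label{E:inclusion}
\chi(X(\MMR f)\cap\Sigma)\subset X(f).
\end{equation}

\subsection{Two estimates on the derivative}

\begin{lemma}\label{L:contraction}
For every $f\in\MF^+$ the following hold:
\begin{itemize}
\item[(a)] $|\chi'|\leq1/\sqrt2$ on $\overline{\Sigma}$;
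\item[(b)] for each $y\geq0$ there is $t\geq y$ with $\im\chi(1+it)=y$;
\item[(c)] $\chi(\zeta+1)=F(\chi(\zeta))$ near every point of the line $\re\zeta=1/2$ which $\chi$ maps into $\BH_{h_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
The conformal radius of $\Pi$ at $\zeta$ is $\frac4\pi\sin(\frac\pi2\re\zeta)$, which is at least $2\sqrt2/\pi$ on $\overline{\Sigma}$. As $\Psi_f$ is univalent and omits $0$, the $1/4$-theorem gives $|\Psi_f'/\Psi_f|\leq\sqrt2\,\pi$ on $\overline{\Sigma}$. Since $2\pi i\chi'=\Psi_f'/\Psi_f$, this is (a).

The function $\im\chi(1+it)$ vanishes at $t=0$, tends to $+\infty$ with $t$, and is at most $t$ for $t\geq0$, by (a). This gives (b). In (c), the difference of the two sides is continuous and integer valued. On the line, its modulus is at most $1/\sqrt2+|v(\chi(\zeta))|<1$.
\end{proof}

The next lemma is a qualitative form of a classical estimate on Fatou coordinates; compare \cite{Yoc95,Sh00}. We need no rate of convergence, so compactness suffices.

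\begin{lemma}\label{L:derivative}
Uniformly in $f\in\MF^+$ and $\zeta\in\overline{\Sigma}$, we have $v(\chi(\zeta))/\chi'(\zeta)\to1$ as $\im\chi(\zeta)\to+\infty$.
\end{lemma}

\begin{proof}
Take $f_j\in\MF^+$, with associated maps $\chi_j$ and $v_j$, and points $\zeta_j=x_j+it_j\in\overline{\Sigma}$ such that $w_j=\chi_j(\zeta_j)$ satisfies $\im w_j\to+\infty$. Put $\lambda_j=\chi_j'(\zeta_j)$. It is enough to show that $v_j(w_j)/\lambda_j\to1$ along a subsequence. The maps
\[u_j(\zeta)=(\chi_j(\zeta+it_j)-w_j)/\lambda_j\]
are univalent on $\Pi$, with $u_j(x_j)=0$ and $u_j'(x_j)=1$. Along a subsequence, $x_j\to x$ and $u_j$ converges locally uniformly to a univalent map $u$ with $u'(x)=1$.

Fix $\zeta$ with $\re\zeta=1/2$. By Lemma~\ref{L:contraction}(a), $\im\chi_j(\zeta+it_j)\to+\infty$. Differentiating the relation in Lemma~\ref{L:contraction}(c) and using \eqref{E:limit}, we find $u'(\zeta+1)=u'(\zeta)$. Hence $u''/u'$ extends to an entire function of period $1$. It is bounded on $\overline{\Sigma}$ by the Koebe distortion theorem, so it is a constant $c$. If $c\neq0$, then $u-u'/c$ is constant and $u(3/2)=u(1/2)$, which is impossible. Thus $u'\equiv1$.

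For $w_j'=\chi_j(1/2+it_j)$, it follows that
\[v_j(w_j')/\lambda_j=u_j(3/2)-u_j(1/2)\to1.\]
Finally, $w_j'-w_j=\lambda_ju_j(1/2)=O(|\lambda_j|)$, so \eqref{E:limit} gives $v_j(w_j')-v_j(w_j)=o(|\lambda_j|)$.
\end{proof}

\subsection{Almost affine squares}

\begin{lemma}\label{L:square}
For every $\eta\in(0,1/10]$ there is $h_1(\eta)\geq h_0$ with the following property. Let $f\in\MF^+$, $\re\zeta_0=1$ and $w_0=\chi(\zeta_0)$. Assume that $a\in\C\setminus\{0\}$ and $r\geq4|a|$ satisfy
\[B_{2r}(w_0)\subset\BH_{h_1(\eta)},\qquad\text{and}\qquad|v-a|\leq\eta|a|\ \text{ on }B_{2r}(w_0).\]
Let $R$ be the square with lower left corner $\zeta_0$ and side $L=r/(4|a|)$. Then there is a holomorphic map $g:R\to B_r(w_0)$ such that $g(\zeta_0)=w_0$, $g(X(\MMR f)\cap R)\subset X(f)$, and
\begin{equation}\label{E:affine}
|g(\zeta)-g(\zeta')-a(\zeta-\zeta')|\leq4\eta|a|\,|\zeta-\zeta'|,\qquad\forall\zeta,\zeta'\in R.
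\end{equation}
\end{lemma}

\begin{proof}
Let $B=B_r(w_0)$. By Lemma~\ref{L:derivative}, we may choose $h_1(\eta)$ so that $|\chi'-v\circ\chi|\leq\eta|v\circ\chi|$ on $\overline{\Sigma}\cap\chi^{-1}(\BH_{h_1(\eta)})$. Then
\begin{equation}\label{E:chi-prime}
|\chi'-a|\leq3\eta|a|\qquad\text{on }\overline{\Sigma}\cap\chi^{-1}(B).
\end{equation}
Let $T=\{\zeta\in\overline{\Sigma}:0\leq\im(\zeta-\zeta_0)\leq L\}$. Since $L\geq1$, a segment from $\zeta_0$ to a point of $T$ has length at most $3L/2$. As long as its image under $\chi$ stays in $B$, that image has length at most $(1+3\eta)|a|\cdot3L/2<r/2$. So the image never leaves $B$, and $\chi(T)\subset B_{r/2}(w_0)$.

Each point of $R$ may be written uniquely as $\zeta+k$, with $\zeta\in T\cap\Sigma$ and an integer $0\leq k\leq3L/2$. The map $F$ moves the points of $B$ by at most $(1+\eta)|a|$, and $(1+\eta)|a|k<r/2$. Therefore $F^{\circ j}(\chi(\zeta))\in B$ for $0\leq j\leq k$, and we may set
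\[g(\zeta+k)=F^{\circ k}(\chi(\zeta)).\]
By Lemma~\ref{L:contraction}(c), the formulae for consecutive values of $k$ agree near the line which separates them, so $g$ is holomorphic. The inclusion $g(X(\MMR f)\cap R)\subset X(f)$ follows from the periodicity of $X(\MMR f)$, from \eqref{E:inclusion}, and from the invariance of $X(f)$ under $F$.

By the Cauchy estimate, $|v'|\leq\eta|a|/r=\eta/(4L)$ on $B$. Hence
\[|(F^{\circ k})'(\chi(\zeta))-1|\leq e^{3\eta/8}-1\leq\eta/2.\]
Together with \eqref{E:chi-prime}, this gives $|g'/a-1|\leq(1+3\eta)(1+\eta/2)-1\leq4\eta$ on $R$. Integrating along segments, we obtain \eqref{E:affine}.
\end{proof}

\section{Dimension of the attractor}\label{S:dimension}
We first show that $X(f)$ has large dimension in all high boxes, and then move this information to the critical value. The hypothesis $\alpha\notin\HH$ is needed only at the very end.

\subsection{Dimension in high boxes}

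\begin{prop}\label{P:boxes}
For every $s\in(0,2)$ there is $h>0$ such that $\dim_H(X(f)\cap Q)\geq s$, for all $f\in\MF$ and all boxes $Q\subset\BH_h$.
\end{prop}

\begin{proof}
Choose, in this order, $r_0\in(0,1/4]$, an integer $m_0\geq2$, and $\varepsilon\in(0,1/10)$ such that
\[4M^2(e^{4\pi r_0}-1)\leq1/10,\qquad(r_0/30)^s\,m_0^{2-s}\geq1,\qquad(1-2\varepsilon)^s\,2^{2-s}\geq1.\]
Put $\alpha_*=r_0/(16m_0)$ and $\delta=\min\{r_0/30,\varepsilon/2\}$. By \eqref{E:limit}, there is $h$ such that $h-40$ exceeds both $h_1(1/10)$ and $h_1(\varepsilon/60)$, and for all $f\in\MF^+$,
\begin{equation}\label{E:choice-h}
|v-\alpha|\leq\varepsilon\alpha_*/60\qquad\text{on }\BH_{h-40}.
\end{equation}

Let $\MA$ consist of the pairs $(X(f),Q)$, with $f\in\MF$ and $Q$ a box in $\BH_h$. We saw in Section~\ref{SS:objects} that $X(f)$ meets $Q$. We verify the hypotheses of Proposition~\ref{P:criterion} for such a pair. Since $g$ may be followed by a reflection or by an integer translation, we may assume that $f\in\MF^+$, and we may translate $Q$ by any integer.

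We take $A'=X(\MMR f)$. The map $g$ will come from Lemma~\ref{L:square}, applied at a point $\zeta_0=1+it$ given by Lemma~\ref{L:contraction}(b), so that $t\geq\im w_0>h$. The square $S$ will be contained in $R$, and hence in $\BH_h$. Thus (a) will hold automatically, and it remains to check (b), (c) and $\ell(S)\geq4$.

\smallskip
\emph{Case 1: $\alpha\geq\alpha_*$.} Choose $w_0=\chi(\zeta_0)$ at the height of the bottom side of $Q$, and translate $Q$ so that its lower left corner lies in $w_0+[0,1)$. By \eqref{E:choice-h}, Lemma~\ref{L:square} applies with
\[a=\alpha,\qquad r=20,\qquad\eta=\varepsilon/60.\]
The affine map $G(\zeta)=w_0+\alpha(\zeta-\zeta_0)$ sends $R$ onto a square of side $5$ which contains $Q$. By \eqref{E:affine}, $|g-G|\leq20\sqrt2\,\eta<\varepsilon/2$ on $R$. Define $S\subset R$ by requiring that $G(S)$ is the square concentric with $Q$ and of side $(1-\varepsilon)\ell(Q)$. Then $\ell(S)=(1-\varepsilon)\ell(Q)/\alpha\geq4$. As $\dist(G(S),\partial Q)\geq\varepsilon$, we have $g(S)\subset Q$, and (b) holds. By \eqref{E:affine}, (c) holds with $\kappa=1-2\varepsilon\leq(1-4\eta)(1-\varepsilon)$.

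\smallskip
\emph{Case 2: $\alpha<\alpha_*$.} Here we need to stay away from the zeros of $v$. Let $y$ be the height of the centre of $Q$, and choose $w_\pm=\chi(1+it_\pm)$ with $\im w_\pm=y\pm1/2$. Since $|\Expo(w_+)|=e^{-2\pi}|\Expo(w_-)|$, \eqref{E:bi-Lipschitz} gives
\[|v(w_+)-v(w_-)|\geq|\Expo(w_-)|/(2M).\]
So one of the two points, which we call $w_0$, satisfies $|v(w_0)|\geq|\Expo(w_0)|/(4M)$. Using \eqref{E:bi-Lipschitz} again, on $B_{2r_0}(w_0)$ we have
\[|v-v(w_0)|\leq M(e^{4\pi r_0}-1)|\Expo(w_0)|\leq|v(w_0)|/10.\]
Also $|v(w_0)|\leq2\alpha_*=r_0/(8m_0)$, by \eqref{E:choice-h}. Hence Lemma~\ref{L:square} applies with
\[a=v(w_0),\qquad r=r_0,\qquad\eta=1/10.\]
Let $S=R$, so that $\ell(S)=r_0/(4|a|)\geq2m_0\geq4$. Translate $Q$ so that $B_{1/2}(w_0)\subset Q$. As $g(S)\subset B_{1/4}(w_0)$, we have $g(S)\subset Q$, and (b) holds. By \eqref{E:affine} and $\ell(Q)\leq4$,
\[\frac{|g(\zeta)-g(\zeta')|}{\ell(Q)}\geq\frac{3|a|}{20}\,|\zeta-\zeta'|=\frac{3r_0}{80}\cdot\frac{|\zeta-\zeta'|}{\ell(S)}.\]
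Thus (c) holds with $\kappa=r_0/30$, by the choice of $m_0$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{T:main}
Let $\alpha\in\HT_N\setminus\HH$ and $f\in\QIS_\alpha$. Then $\dim_H\Lambda(f)=2$. More precisely, $\dim_H(\Lambda(f)\cap O)=2$ for every open set $O$ which meets $\Lambda(f)$.
\end{thm}

\begin{proof}
For $\rho>0$, let
\[d(\rho)=\inf_{f\in\MF}\dim_H\big(X(f)\cap B_\rho(1)\big).\]
By reflection, the infimum over $\MF^+$ is the same. Let $f\in\MF^+$. Moving a point into $\Sigma$ by an integer translation does not increase its distance to $1$. Hence the set
\[Y=X(\MMR f)\cap B_\rho(1)\cap\Sigma\]
has the same dimension as $X(\MMR f)\cap B_\rho(1)$, which is at least $d(\rho)$. By \eqref{E:inclusion} and Lemma~\ref{L:contraction}(a), the univalent map $\chi$ sends $Y$ into $X(f)\cap B_{\rho/\sqrt2}(1)$. Therefore $d(\rho/\sqrt2)\geq d(\rho)$. As $d$ is non-decreasing, it must be constant. By Proposition~\ref{P:boxes}, $d(\rho)\to2$ as $\rho\to\infty$, so $d\equiv2$. Projecting by $\Expo$, we conclude that
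\[\dim_H\big(K(f)\cap B_\rho(\cv)\big)=2,\qquad\forall f\in\MF,\ \forall\rho>0.\]

Now let $f$ and $O$ be as in the statement, and choose $n\geq0$ with $f^{\circ n}(\cv)\in O$. For small $\rho$, the set $K(f)\cap B_\rho(\cv)$ lies in $\Lambda(f)$ by (T2), and $f^{\circ n}$ maps it into $\Lambda(f)\cap O$. Non-constant holomorphic maps preserve Hausdorff dimension, and the theorem follows.
\end{proof}

Theorem~\ref{T:quadratic} is the case of the quadratic polynomial. Corollary~\ref{C:quadratic} is contained in the following consequence, which also appears in \cite{CDY}.

\begin{cor}
Let $\alpha\in\HT_N\setminus\HH$. If a rational map $f$ has a restriction in $\QIS_\alpha$, then $\dim_HJ(f)=2$.
\end{cor}

\begin{proof}
By Sullivan's theorem and the classification of periodic Fatou components, the closure of an orbit in the Fatou set has dimension at most one. So Theorem~\ref{T:main} implies that $\cv\in J(f)$, and hence $\Lambda(f)\subset J(f)$.
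\end{proof}

\end{document}
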